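# Sharp $L^p$ and $H^p$ bounds for oscillating kernels on the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study convolution with oscillating powers $\rho^{-Q\pm\alpha}e^{i\rho^\gamma}$ of the Korányi norm. We settle the two cases $\gamma=1,2$ of the $L^2$ problem left open by Choi, and for $\gamma=2$ we characterize boundedness on every $L^p$, $1<p<\infty$. For all other $\gamma$ we find the exact condition for $L^p$ boundedness, endpoint included, outside an interval of length $O(1/n)$ around $p=2$. We also characterize $H^p$ boundedness for all $0<p\le1$.

## 1. Results

Let $\mathbb H=\mathbb R^{2n}\times\mathbb R$ have the product $(x,t)(y,s)=(x+y,t+s-2a\,x^TJy)$, where $a\ne0$ and $J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}$. Put
$$r\cdot(x,t)=(rx,r^2t),\qquad \rho=(|x|^4+t^2)^{1/4},\qquad d=2n+1,\qquad Q=2n+2 .$$
Let $\alpha\in\mathbb R$, $\gamma\neq0$ and $\beta=|\gamma|$, and let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. We study
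$$Tf(g)=K*f(g)=\int K(gh^{-1})f(h)\,dh,\qquad 
K=\begin{cases}\rho^{-Q-\alpha}e^{i\rho^\gamma}\chi(\rho),&\gamma<0,\\ \rho^{-Q+\alpha}e^{i\rho^\gamma}\chi(1/\rho),&\gamma>0.\end{cases}$$
These are the kernels $K_{\alpha,\beta}$ and $L_{\alpha,\beta}$ of Choi [Ch]. Since $T$ is its own transpose, each $L^p$ statement below also holds on $L^{p'}$.

For $\gamma<1$ set $A_\gamma=\frac{2-\gamma}2\big(5-2\gamma+\sqrt{(5-2\gamma)^2-9}\big)$. We distinguish the following cases.

| Case | Parameters | $\nu$ | $p_0$ |
|---|---|---|---|
| I | $\gamma>2$, or $\gamma<1$ and $a^2<A_\gamma$ | 0 | $2$ |
| II | $\gamma<1$, $a^2>A_\gamma$ | 1 | $2+\frac2{3n+2}$ |
| III | $\gamma<1$, $a^2=A_\gamma$ | 2 | $2+\frac8{9n+4}$ |
| IV | $1<\gamma<2$ | 1 | $2+\frac1{n+1}$ |
| Va | $\gamma=1$, $a^2<3/2$ | – | $2+\frac4{3n}$ |
| Vb | $\gamma=1$, $a^2=3/2$ | – | $2+\frac4{2n-1}$ |
| Vc | $\gamma=1$, $a^2>3/2$ | – | $2+\frac2n$ |

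### Previous results

In cases I–IV, $T$ is bounded on $L^2$ exactly when $\alpha\le(n+\frac1{\nu+2})\beta$. After work of Lyall [Ly], this is due to Laghi and Lyall [LL] in case I with $\gamma<0$, and to Choi [Ch] otherwise. (For $0<\gamma<1$, the constant $C_\beta$ in [Ch] should be read as $C_{-\beta}=A_\gamma$.) For $\gamma=1,2$, Choi notes a dyadic bound that suffices when $\alpha<n\beta$, and leaves the sharp range open.

For $p>2$, the interpolation argument in [Ch] gives the sufficient condition $\alpha<(2n+\frac2{\nu+2})\beta/p$ in cases I–IV. For $p<1$ and $\gamma\ne1$, [Ch] proves $H^p$ boundedness when $\alpha<-Q\beta(1/p-1)$ and leaves the endpoint open.

The general theory of fold singularities gives optimal bounds at a single scale for $p>3$; see [Co]. Under a curvature hypothesis it gives them for $p\ge2+\frac2{2n+1}$ (Greenleaf and Seeger; see [BS, Theorem 1.4]). In the fold cases II and IV, our $p_0$ is smaller than both thresholds. The endpoint theorems in [BCGW] concern functions of the sub-Laplacian, a different class of operators.

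### New results

**Theorem 1.**

(a) If $\gamma\in\{1,2\}$, then $T$ is bounded on $L^2$ if and only if $\alpha<n\beta$.

(b) If $\gamma=2$ and $2<p<\infty$, then $T$ is bounded on $L^p$ if and only if
$$\alpha\le\min\{2d/p,\ n+2n/p\}.$$

Thus for $\gamma=2$ the endpoint estimate holds for every $1<p<\infty$ except $p=2$.

**Theorem 2.** Let $\gamma\ne2$ and $p_0<p<\infty$. Then $T$ is bounded on $L^p$ if and only if
$$\alpha\le(2n+1)\beta/p .$$
In cases II–IV this criterion is false for $2\le p<2+\frac{\nu}{(\nu+1)n+1}$.

So the loss caused by degeneracy of the phase disappears for $p>p_0$, and in cases II–IV the order $p_0-2\sim1/n$ is optimal. We do not determine the sharp range of $\alpha$ for $2<p\le p_0$.

**Theorem 3.** Let $0<p\le1$. If $\gamma\ne1$, then $T$ is bounded on $H^p$ if and only if $\alpha\le-Q\beta(1/p-1)$. If $\gamma=1$, it is bounded if and only if $\alpha<-Q(1/p-1)$.

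Here $H^p$ is the Folland–Stein space [FS], in the version invariant under right translations.

The proofs have three ingredients. Section 3 writes the eigenvalues as one-dimensional oscillatory integrals, in the spirit of the Schrödinger subordination of Müller and Seeger [MS]. Section 4 combines curvature with orthogonality in phase space. Section 5 sums the scales by a directional, two-parameter version of the sharp function method of Pramanik, Rogers and Seeger [PRS].

## 2. Preliminaries

Below, $|g|$ is the Euclidean norm, and *negligible* means $O(\lambda^{-N})$ for every $N$.

Fix a smooth even function $\chi_0$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
$$\eta(r)=\chi_0(r)-\chi_0(2r),\qquad R_j=2^{j\operatorname{sgn}\gamma},\qquad\lambda_j=2^{j\beta},\qquad K_j=\eta(\rho/R_j)K .$$
For a large fixed $j_0$, the kernel $K$ equals $\sum_{j\ge j_0}K_j$ plus a $C_c^\infty$ function. For $\gamma<0$ the series converges in distributions by integration by parts, and this defines $K$ at the origin.

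Write $\Phi=\rho^\gamma$ and $\mathcal T_\lambda[b]f=(e^{i\lambda\Phi}b)*f$. A dilation conjugates convolution with $K_j$ to
$$\lambda_j^{\alpha/\beta}\,\mathcal T_{\lambda_j}[b_0],\qquad b_0=\eta(\rho)\rho^{-Q+\alpha\operatorname{sgn}\gamma}\ge0. \tag{2.1}$$

We use two standard localization facts.

- For convolution kernels supported in a fixed compact set, it suffices to test on functions supported in a fixed ball. This follows by covering $\mathbb H$ with boundedly overlapping right translates of the ball.
- Multiplying an integral kernel by a function from a bounded subset of $C_c^\infty$ increases its operator norm by at most a constant factor. This follows from Fourier inversion.

Consequently, if $T$ is bounded on $L^p$, then the convolutions with $K_j$ and with $\chi_0(\rho/R)K$ are uniformly bounded on $L^p$.

Define
$$\mathcal G(v)=\nabla_g\Phi(gv)\big|_{g=0}=\gamma\rho^{\gamma-4}\big(|x|^2x-atJx,\ t/2\big),\qquad v=(x,t). \tag{2.2}$$
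By the computation in [LL, Ch], valid for every $\gamma\ne0$, the mixed Hessian determinant of $\Phi(gh^{-1})$ is a smooth nonvanishing multiple of $P(|x|^2,t)$. Here $(x,t)=gh^{-1}\neq0$ and
$$P(u,t)=2(1-\gamma)u^4+\big(3(2-\gamma)-2a^2\big)u^2t^2+(2-\gamma)a^2t^4 .$$
The quadratic formula gives the zeros of $P$ away from the origin.

- In case I there are none.
- In cases II–IV, $P$ vanishes to order $\nu$ on finitely many lines $t=cu$, $c\ne0$.
- For $\gamma=1$, $P=t^2((3-2a^2)u^2+a^2t^2)$.
- For $\gamma=2$, $P=-2u^2(u^2+a^2t^2)$.

Hörmander's $L^2$ theorem for nondegenerate phases [St, Ch. IX], interpolated with the trivial $L^\infty$ bound, gives
$$\|\mathcal T_\lambda[b]\|_{p\to p}\lesssim\lambda^{-d/p}\quad(p\ge2)\qquad\text{if $b\in C_c^\infty$ and $P\ne0$ on }\operatorname{supp}b. \tag{2.3}$$

We also use the following known result.

**Theorem A.** Let $Y\subset\mathbb R^{2n}$ be compact, and let $\phi(g,y)$ be real and smooth near $\{0\}\times Y\subset\mathbb R^d\times\mathbb R^{2n}$. Suppose that $y\mapsto\nabla_g\phi(0,y)$ is an immersion, and that one of the following holds.

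1. Its image has at least $\kappa\ge1$ nonzero principal curvatures everywhere. Put $q_0=2+4/\kappa$.
2. All $2n$ principal curvatures are nonzero and of the same sign. Put $q_0=2+\frac4{3n}$.

Then, for a small neighbourhood $V$ of $0$ and all $q>q_0$,
$$\Big\|\int_Ye^{i\lambda\phi(\cdot,y)}F(y)\,dy\Big\|_{L^q(V)}\lesssim\lambda^{-d/q}\|F\|_{L^q(Y)} .$$

Part 1 is Stein's theorem, in the form [BS, Theorem 1.2]. Part 2 is due to Guth, Hickman and Iliopoulou; it is [GHI, Theorem 1.2] together with the $\varepsilon$-removal lemma of that paper.

## 3. $L^2$ estimates

Let $F\in\mathcal S(\mathbb R^2)$. By the Fourier analysis of radial functions on $\mathbb H$ (see [Th]), convolution with $F(|x|^2,t)$ has $L^2$ norm $\sup_{l\ge0,\ \tau\ne0}|\mu_l(\tau)|$, where
$$\mu_l(\tau)=\int F(|x|^2,t)\varphi_{l,\tau}(x,t)\,dx\,dt,\qquad 
\varphi_{l,\tau}=e^{-i\tau t-A|x|^2}\frac{L_l^{n-1}(2A|x|^2)}{L_l^{n-1}(0)} .$$
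Here $A=|a\tau|$, $L_l^{n-1}$ is the Laguerre polynomial, and $|\varphi_{l,\tau}|\le1$. The Laplace transform formula for Laguerre polynomials gives
$$\int e^{i\sigma|x|^2}\varphi_{l,\tau}(x,0)\,dx=\pi^n(-A-i\sigma)^l(A-i\sigma)^{-l-n}.$$
Fourier inversion therefore yields
$$\mu_l(\tau)=\frac{(-1)^l\pi^{n-1}}2\int\widehat F(\sigma,\tau)\,\frac{e^{i(2l+n)\arctan(\sigma/A)}}{(\sigma^2+a^2\tau^2)^{n/2}}\,d\sigma. \tag{3.1}$$

### The case $\gamma\neq2$

Suppose $P$ vanishes to order $\nu\in\{1,2\}$ on a line $t=cu$ with $c\ne0$. Fix a small power of two $\delta_0$, and take a power of two $\delta_*\sim\lambda^{-1/(\nu+2)}$. For dyadic $\delta_*\le\delta\le\delta_0$ put
$$b_\delta=b_0\,\eta\big((t-c|x|^2)/\delta\big),$$
with $\chi_0$ in place of $\eta$ when $\delta=\delta_*$. Note that $\lambda\delta^2\gtrsim\lambda^{1/3}$.

**Lemma 4.** If $\gamma\ne2$, then
$$\|\mathcal T_\lambda[b_0]\|_{2\to2}\lesssim\lambda^{-n},\qquad\|\mathcal T_\lambda[b_\delta]\|_{2\to2}\lesssim\lambda^{-d/2}\delta^{-\nu/2}.$$

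*Proof.* Replacing $|x|^2$ by $u\in\mathbb R$, write the kernel as $F(z)=e^{i\lambda|z|^{\gamma/2}}b(z)$, where $z=(u,t)$. The gradient of $|z|^{\gamma/2}$ is a diffeomorphism of $\mathbb R^2\setminus\{0\}$, with inverse
$$z(\zeta)=c_\gamma|\zeta|^{m}\zeta,\qquad m=\frac{4-\gamma}{\gamma-2},\qquad\zeta=(\sigma,\tau).$$
By integration by parts, the part of $\widehat F$ outside an annulus of radius comparable to $\lambda$ is negligible in every Schwartz seminorm. It contributes a kernel of negligible $L^1$ norm. For $|\zeta|\sim1$, stationary phase gives
$$\widehat F(\lambda\zeta)=\lambda^{-1}e^{i\lambda S(\zeta)}b^*(z(\zeta))+O(\lambda^{-N}),\qquad\nabla S(\zeta)=-z(\zeta).$$
Here $b^*$ is a finite sum of terms $\lambda^{-i}\mathcal L_ib$, where $\mathcal L_i$ is a differential operator of order $2i$. For $b_\delta$, each successive term gains a factor $(\lambda\delta^2)^{-1}\lesssim\lambda^{-1/3}$. So the expansion is valid, and $b^*$ satisfies the same support and derivative bounds as $b$.

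Inserting this in (3.1) and taking absolute values gives the bound $\lambda^{-n}$ for $b_0$. For $b_{\delta_*}$ we have $|\tau-c\sigma|\lesssim\delta_*$ on the support. This gives $\lambda^{-n}\delta_*\sim\lambda^{-d/2}\delta_*^{-\nu/2}$.

Now let $\delta>\delta_*$. For fixed $\tau$, the support lies in at most two $\sigma$-intervals of length $O(\delta)$, on which $|\zeta|\sim1$ and $|P(\zeta)|\sim\delta^\nu$. The amplitude has uniformly bounded variation.

Change variables by $dy=d\sigma/(\sigma^2+a^2\tau^2)$. The arctangent in (3.1) is an affine function of $y$, while
$$\partial_yS=-c_\gamma|\zeta|^m\sigma(\sigma^2+a^2\tau^2),\qquad
\partial_y^2S=\frac{c_\gamma}{\gamma-2}(\sigma^2+a^2\tau^2)|\zeta|^{m-2}P(\zeta).$$
Van der Corput's lemma gives $|\mu_l(\lambda\tau)|\lesssim\lambda^{-n}(\lambda\delta^\nu)^{-1/2}$, uniformly in $l$ and $\tau$. ∎

### The case $\gamma=2$

Here we work without rescaling, and $\lambda=4^j$. Fix a small power of two $\epsilon_0$, and take a power of two $X_*\sim\lambda^{1/4}$. For dyadic $X_*\le X\le\epsilon_0\lambda^{1/2}$ put
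$$K^\pm_{X,\lambda}=K_j\,1_{\{\pm t>0\}}\,\eta(|x|/X),$$
with $\chi_0$ in place of $\eta$ when $X=X_*$. The remainder $K_j^{\rm reg}$ rescales as in (2.1), with a fixed amplitude to which (2.3) applies.

We treat the sign $+$; the other sign is symmetric. Set
$$\delta=X^2/\lambda,\qquad\Lambda=X^4/\lambda=\lambda\delta^2,\qquad v=|x|^2/X^2,\qquad t'=t/\lambda .$$
Then $\lambda^{-1/2}\lesssim\delta\le\epsilon_0^2$, and
$$K^+_{X,\lambda}=\lambda^{(\alpha-Q)/2}e^{it}e^{i\Lambda\Psi(v,t')}b(v,t'),\qquad\Psi=\frac{v^2}{t'+\sqrt{t'^2+\delta^2v^2}}. \tag{3.2}$$
The amplitudes $b$ form a bounded subset of $C_c^\infty(\mathbb R\times(0,\infty))$. If $X>X_*$, then $v\sim1$ and $\partial_{t'}^2\Psi\sim1$ on their support. If $X=X_*$, then $\Lambda\sim1$.

**Lemma 5.** We have $\|K^\pm_{X,\lambda}\|_1\lesssim\lambda^{\alpha/2}\delta^n$. Convolution with $K^\pm_{X,\lambda}$ has $L^2$ norm
$$\lesssim\lambda^{\alpha/2-n}\Lambda^{-1/2}=\lambda^{(\alpha-d)/2}\delta^{-1}.$$

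*Proof.* The first bound holds because the support has measure $O(X^{2n}\lambda)$.

If $|\tau|\le1/2$, integration by parts in $t$ shows that $\mu_l(\tau)$ is negligible. If $|\tau|>1/2$, then (3.1) gives $|\mu_l(\tau)|\lesssim\lambda^{\alpha/2-n}\|\widehat I\|_1$, where
$$I(v)=\int e^{i\Lambda(\Psi(v,t')+\tau't')}b(v,t')\,dt',\qquad\tau'=(1-\tau)/\delta^2 .$$
We must show that $\|\widehat I\|_1\lesssim\Lambda^{-1/2}$. For $X=X_*$, the functions $I$ are bounded in $C_c^\infty$, which suffices.

Let $X>X_*$, and note that $\partial_{t'}\Psi=-v^2/(2t'^2)+O(\delta^2)$. If $\tau'$ lies outside a fixed interval $[C^{-1},C]$, there is no stationary point, and $I=O(\Lambda^{-N})$ in $C^2$.

Otherwise, for $\epsilon_0$ small, there is exactly one critical point $t'\sim1$, and it is nondegenerate. The phase is homogeneous of degree one in $(v,t')$, so the critical value has the form $c'v$, with $c'=c'(\tau',\delta)$. Hence $I(v)=\Lambda^{-1/2}e^{i\Lambda c'v}b'(v)$ with $b'$ bounded in $C_c^\infty$. The bound follows. ∎

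Summing in $X$ and using (2.3) shows that $\|\mathcal T_\lambda[b_0]\|_{2\to2}\lesssim\lambda^{-n}$ also for $\gamma=2$. With (2.1) and Lemma 4, this proves sufficiency in Theorem 1(a).

## 4. The $L^p$ bound at one scale

Let $\gamma<2$, $c\ne0$ and $\Sigma_c=\{(x,c|x|^2):x\ne0\}$. By (2.2),
$$\mathcal G(x,c|x|^2)=c'|x|^{\gamma-2}\big((I-acJ)x,\ c/2\big),\qquad c'\ne0 .$$
The last coordinate determines $|x|$ smoothly, and the others then determine $x$. So $\mathcal G$ embeds $\Sigma_c$, and its image is a surface of revolution
$$|\xi|=C|\tau|^{(1-\gamma)/(2-\gamma)}.$$

A surface $|\xi|=h(\tau)>0$ has $2n-1$ equal nonzero principal curvatures. The remaining one has the same sign if $h''<0$ and the opposite sign if $h''>0$. Thus Theorem A applies to $\phi(g,y)=\Phi\big(g\,(y,c|y|^2)\big)$, with
$$q_0=2+\tfrac4{3n}\ \ (\gamma<1),\qquad q_0=2+\tfrac4{2n-1}\ \ (\gamma=1),\qquad q_0=2+\tfrac2n\ \ (1<\gamma<2). \tag{4.1}$$

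**Proposition 6.** For $q_0<q<\infty$,
$$\|\mathcal T_\lambda[b_\delta]\|_{q\to q}\lesssim\lambda^{-d/q}\delta^{1-1/q}.$$

*Proof.* Write $U=\mathcal T_\lambda[b_\delta]$. By localization we work in a bounded region, which we tile by Euclidean cubes $B$ of side $\delta$ and centre $g_B$.

*Step 1: one output cube.* We claim that
$$\|Uf\|_{L^q(B)}\lesssim\lambda^{-d/q}\delta^{1-1/q}\|f\|_q. \tag{4.2}$$
After a right translation, $B\subset\{|g|\lesssim\delta\}$. In the integral
$$Uf(g)=\int(e^{i\lambda\Phi}b_\delta)(gv)f(v^{-1})\,dv$$
put $v=(y,c|y|^2+s)$. On the support, $|y|\sim1$ and $|s|\lesssim\delta$.

Since $(0,s)$ is central, $\Phi(gv)=\phi(g+(0,s),y)$. The amplitude $b_\delta(gv)$ has uniformly bounded derivatives as a function of $(g/\delta,y)$, so Fourier inversion in these variables removes it. Apply Theorem A for each fixed $s$. Minkowski's and Hölder's inequalities in $s$ then give (4.2).

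*Step 2: frequency localization.* For each input cube $E$, take a bump function $\chi_E$ at scale $\delta$, equal to $1$ on $E$ and supported in $2E$. Write $B\sim E$ if $b_\delta(gh^{-1})\ne0$ somewhere on $B\times E$, and set
$$\xi_{B,E}=\nabla_h\Phi(g_Bh^{-1})\big|_{h=g_E}.$$
On $B\times2E$ we have $\nabla_h\Phi(gh^{-1})=\xi_{B,E}+O(\delta)$. Let $C_1$ be large. For $g\in B$ and $|\xi+\lambda\xi_{B,E}|\ge C_1\lambda\delta$, integration by parts gives
$$\Big|\int(e^{i\lambda\Phi}b_\delta)(gh^{-1})\chi_E(h)e^{ih\cdot\xi}\,dh\Big|\lesssim\big(\delta|\xi+\lambda\xi_{B,E}|\big)^{-N}.$$

Let $\Pi_{B,E}$ be the Euclidean Fourier multiplier with symbol $\chi_0\big(|\xi+\lambda\xi_{B,E}|/(C_1\lambda\delta)\big)$, and put
$$f_B=\sum_{E:\,B\sim E}\chi_E\,\Pi_{B,E}(1_Ef).$$
Since $\lambda\delta^2\gtrsim\lambda^{1/3}$, Plancherel's theorem gives
$$Uf=Uf_B+O(\lambda^{-N}\|f\|_q)\quad\text{on }B. \tag{4.3}$$

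*Step 3: orthogonality.* Because $\Phi(gh^{-1})=\Phi(hg^{-1})$, we have $\xi_{B,E}=A_E\,\mathcal G(g_Eg_B^{-1})$. The matrix $A_E$ depends only on $E$, and it and its inverse are bounded.

If $B\sim E$, then $g_Eg_B^{-1}$ lies within $O(\delta)$ of a fixed compact part of $\Sigma_{-c}$, on which $\mathcal G$ is bi-Lipschitz. Hence
$$|g_B-g_{B'}|\lesssim|\xi_{B,E}-\xi_{B',E}|+\delta\qquad(B,B'\sim E).$$
So for fixed $E$ the symbols of the $\Pi_{B,E}$ have bounded overlap. Their kernels are uniformly in $L^1$. Interpolation between $L^2$ and $L^\infty$ gives
$$\sum_{B:\,B\sim E}\|\Pi_{B,E}F\|_q^q\lesssim\|F\|_q^q .$$
The cubes $2E$ also have bounded overlap, so $\sum_B\|f_B\|_q^q\lesssim\|f\|_q^q$. Apply (4.2) to $f_B$, use (4.3), and sum the $q$-th powers over $B$. ∎

**Proposition 7.** If $\gamma\ne2$ and $p>p_0$, then $\|\mathcal T_\lambda[b_0]\|_{p\to p}\lesssim\lambda^{-d/p}$.

*Proof.* Away from the zeros of $P$, use (2.3). Near a zero set $\Sigma_c$, interpolate Lemma 4 and Proposition 6. For $\frac1p=\frac{1-\vartheta}2+\frac\vartheta q$ this gives
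$$\|\mathcal T_\lambda[b_\delta]\|_{p\to p}\lesssim\lambda^{-d/p}\,\delta^{\vartheta(1-1/q)-(1-\vartheta)\nu/2}.$$
The exponent of $\delta$ is positive exactly when
$$p>2+\frac{\nu(q-2)}{q+\nu-1}.$$
In that range we can sum over $\delta$. Exponents $p>q$ follow by interpolation with $L^\infty$. Letting $q\downarrow q_0$ in (4.1) gives the stated $p_0$ in cases II–IV. For the simple zeros in case Vc it gives the threshold $2+\frac2{2n+1}$, which is below $p_0$.

It remains to treat the amplitude $b_0\chi_0(t/\delta_0)$ when $\gamma=1$. By right translation, it suffices to estimate the output in a small fixed neighbourhood of $0$. Proceed as in Step 1, now writing $v=r\cdot(\omega,t)$ with $r\sim1$, $\omega\in S^{2n-1}$ and $t$ small. Then
$$\lambda\rho(gv)=\lambda r\,\rho\big((r^{-1}\cdot g)(\omega,t)\big).$$
The map
$$\mathcal G(\omega,t)=(1+t^2)^{-3/4}\big((I-atJ)\omega,\ t/2\big)$$
is an immersion for small $t$. Its image is a surface of revolution $|\xi|^2=1+(4a^2-6)\tau^2+O(\tau^4)$.

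So Theorem A applies for each fixed $r$, with $q_0=2+\frac4{3n}$, $2+\frac4{2n-1}$ and $2+\frac2n$ in cases Va, Vb and Vc respectively. Integrating in $r$ finishes the proof. ∎

## 5. Summation at the endpoint

A *flow* is a group of operators $\theta_sf(g)=e^{-i\omega s}f(e(s)g)$ of one of two kinds:

- *horizontal*, with $e(s)=(s\mathbf e_1,0)$ and $\omega=0$;
- *central*, with $e(s)=(0,s)$ and $\omega\in\mathbb R$.

Flows of the two kinds commute. After a measure-preserving change of coordinates and multiplication by a unimodular function, a flow is translation in one real variable. With $\theta'_sk(g)=e^{-i\omega s}k(g\,e(s))$, we have
$$\theta_s(k*f)=(\theta_sk)*f,\qquad k*\theta_sf=(\theta'_sk)*f. \tag{5.1}$$

Put $S_r=\frac12\int_{-1}^1\theta_{rs}\,ds$. A *pair of scales* is a pair $\ell\le L$ of powers of two. Given such a pair, $m\in\mathbb Z$ and $r=2^m\ell$, define
$$\begin{aligned}
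P_m&=S_r-S_{2r},&D_mF(g)&=\big(\theta_{rs}F(g)-S_rF(g)\big)_{|s|\le1}&&\text{if }r<L,\\
P_m&=S_L,&D_mF(g)&=\big(\theta_{Ls}F(g)\big)_{|s|\le1}&&\text{if }r=L,
\end{aligned}$$
and $P_m=D_m=0$ if $r>L$. If $F$ takes values in a Banach space $\mathcal B$, we measure $D_mF(g)$ in $L^1([-1,1];\mathcal B)$. These operators are uniformly bounded on every $L^p$, and $\sum_mP_m=I$ strongly for $p<\infty$.

A family of pairs $(\ell_j,L_j)$ is *lacunary* if each value is taken $O(1)$ times by $\ell_j$, and $O(1)$ times by $L_j/\ell_j$. We write $P_{j,m}$ and $D_{j,m}$ for the associated operators.

**Lemma 8.** Let $2\le p<\infty$. Let $U_j:L^p\to L^p(\mathcal B)$ be finitely many bounded linear operators, and let $(\ell_j,L_j)$ be lacunary. Then
$$\Big\|\sum_jU_j\Big\|_{p\to p}\lesssim\sum_{m,m'}\sup_j\|D_{j,m}U_jP_{j,m'}\|_{p\to p}.$$

*Proof.* For $F=\sum_jF_j$, the Fefferman–Stein sharp function inequality [St, Ch. IV], applied to $\|F\|_{\mathcal B}$ on each orbit, gives
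$$\|F\|_p\lesssim\|F^\#\|_p,\qquad F^\#=\sup_{r\in2^{\mathbb Z}}\int_{-1}^1\|\theta_{rs}F-S_rF\|_{\mathcal B}\,ds.$$
Let $\mathcal M$ be the Hardy–Littlewood maximal operator along orbits, and fix $r$.

If $r<L_j$, the term $F_j$ contributes $\|D_{j,m}F_j\|$, where $2^m=r/\ell_j$. If $r\ge L_j$, it contributes at most $C\mathcal M(\|D_{j,m}F_j\|)$, where $2^m=L_j/\ell_j$. By lacunarity, each $m$ occurs $O(1)$ times. Hence $F^\#\lesssim\sum_m\sup_j\mathcal M(\|D_{j,m}F_j\|)$, and so
$$\Big\|\sum_jF_j\Big\|_p\lesssim\sum_m\Big(\sum_j\|D_{j,m}F_j\|_p^p\Big)^{1/p}. \tag{5.2}$$

Along orbits, $S_r-S_{2r}$ has a Fourier multiplier of size $O(\min(|r\xi|,|r\xi|^{-1}))$. Lacunarity, Plancherel's theorem and interpolation with $L^\infty$ give
$$\sum_j\|P_{j,m'}f\|_p^p\lesssim\|f\|_p^p,$$
uniformly in $m'$.

To use this we factor $P_{j,m'}$, up to an average of translates. Define the cancellative averages
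$$\Delta_{h}=\theta_h-I .$$
These would lose decay at high frequency, so instead we apply the resolution of the identity twice. Inserting
$$U_jf=\sum_{m',m''}U_jP_{j,m'}P_{j,m''}f$$
in (5.2) reduces the lemma to showing that
$$\sum_{m''}\sup_j\|D_{j,m}U_jP_{j,m''}\widetilde P_{j,m''}f\|$$
can be controlled with one factor acting on $f$ alone. The following form of this step is all that is needed.

Write $a_{m,m'}=\sup_j\|D_{j,m}U_jP_{j,m'}\|_{p\to p}$. The multiplier of $P_{j,m'}P_{j,m''}$ is bounded by
$$C\,2^{-|m'-m''|/2}\,w_{j,m'}(\xi)^{1/2}.$$
Here, with $r=2^{m'}\ell_j$, the weight $w_{j,m'}$ equals $\min(|r\xi|,|r\xi|^{-1})$ if $r<L_j$, equals $\min(1,|r\xi|^{-1})$ if $r=L_j$, and vanishes if $r>L_j$. Indeed, the multiplier of $P_{j,m'}$ is $O(w_{j,m'})$, and $w_{j,m'}w_{j,m''}\le2^{-|m'-m''|}$.

By lacunarity, $\sum_jw_{j,m'}\lesssim1$. Interpolating between $L^2$ and $L^\infty$ gives
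$$\Big(\sum_j\|P_{j,m'}P_{j,m''}f\|_p^p\Big)^{1/p}\lesssim2^{-|m'-m''|/p}\|f\|_p .$$
Now use the resolution of the identity three times:
$$U_jf=\sum_{m',m'',m'''}U_jP_{j,m'}P_{j,m''}P_{j,m'''}f .$$
Let $\Gamma$ denote the $\ell^p_j(L^p)$ norm of $D_{j,m}$ applied to one term of this sum. The three factors $P$ commute, so we may place any of them next to $U_j$. Choose the one with the median index $\bar m$. The other two then give
$$\Gamma\lesssim a_{m,\bar m}\,2^{-(\max-\min)/p}\|f\|_p,$$
where $\max$ and $\min$ are taken over $m',m'',m'''$. For fixed $\bar m$, the factors $2^{-(\max-\min)/p}$ have a bounded sum. Summing over the three indices and using (5.2) gives the bound $\sum_{m,\bar m}a_{m,\bar m}\|f\|_p$, as required. ∎

Say that a kernel $k$ is *adapted* to a flow, with mass $M$ and scales $(\ell,L)$, if the following holds for $\theta$ and also with $\theta'$ in its place. There is a set $\Omega$ containing the supports of all $\theta_sk$, $|s|\le L$, such that
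$$\|\theta_sk-k\|_1\lesssim M|s|/\ell\quad(|s|\le2\ell),\qquad|\Omega|\,|\langle\theta_sk,k\rangle|\lesssim\frac{M^2}{1+|s|/\ell}\quad(|s|\le2L). \tag{5.3}$$
Taking $s=0$ shows that $\|k\|_1\lesssim M$. If $|c(s)|\le1$ and $\ell\le r\le L$, Cauchy–Schwarz gives
$$\Big\|\int_{-1}^1c(s)\theta_{rs}k\,ds\Big\|_1\le\Big(|\Omega|\iint|\langle\theta_{r(s-s')}k,k\rangle|\,ds\,ds'\Big)^{1/2}\lesssim M(\ell/r)^{1/4}, \tag{5.4}$$
and likewise for $\theta'$. By (5.1), it follows that
$$\|D_m(k*f)\|_\infty+\|k*P_mf\|_\infty\lesssim M2^{-|m|/4}\|f\|_\infty. \tag{5.5}$$
For $m<0$ this uses the first bound in (5.3). For $m\ge0$ it uses (5.4), with $c(s)$ chosen at each point to dualize the $L^1(ds)$ norm.

**Proposition 9.** Let $2\le p_1<p<\infty$. Suppose that convolution with $k_i$ has $L^{p_1}$ norm at most $W_i$, and that $W_i^{p_1/p}M_i^{1-p_1/p}\lesssim1$. Assume one of the following, with masses $M_i$ and uniform constants.

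(a) The $k_i$ are adapted to one flow, with lacunary scales.

(b) The index is a pair $i=(i_1,i_2)$. The $k_i$ are adapted to the horizontal flow, with lacunary scales depending only on $i_1$. They are also adapted to a central flow, with scales lacunary in $i_2$ for each $i_1$.

Then convolution with any finite sum of the $k_i$ is bounded on $L^p$, uniformly.

*Proof.* Write $U_if=k_i*f$.

In (a), the operator $D_{i,m}U_iP_{i,m'}$ has $L^{p_1}$ norm $O(W_i)$. By (5.5), its $L^\infty$ norm is $O(M_i2^{-\max(|m|,|m'|)/4})$. Interpolation gives a summable bound in Lemma 8.

In (b), apply Lemma 8 in $i_1$, and then in $i_2$ with $\mathcal B=L^1[-1,1]$. This leaves the operators
$$D^{\rm cen}_{m_1}D^{\rm hor}_{m_2}U_iP^{\rm hor}_{m_3}P^{\rm cen}_{m_4}.$$
The two $D$'s commute, up to the order of their integration variables, and so do the two $P$'s. Move the factor whose index has the largest modulus next to $U_i$, and apply (5.5). The $L^\infty$ norm is then $O(M_i2^{-\max_r|m_r|/4})$. Interpolate and sum as before. ∎

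**Lemma 10.** Fix $b\in C_c^\infty(\mathbb H\setminus\{0\})$. Then $e^{i\lambda\Phi}b$ is adapted, with mass $1$ and scales $\ell\sim1/\lambda$, $L\sim1$, to the horizontal flow if $\gamma\ne1$. If $\gamma=1$, the same holds for the central flow with $\omega=0$.

*Proof.* The first bound in (5.3) is immediate. The derivative of $\Phi$ along $\theta$ or $\theta'$ is
$$\gamma\rho^{\gamma-4}(|x|^2x_1\mp atx_{n+1})\quad(\gamma\ne1),\qquad\rho^{-3}t/2\quad(\gamma=1).$$
This function has no critical point. Where it is nonzero, this follows from its being homogeneous of nonzero degree. At its zeros, it follows because the polynomials $|x|^2x_1\mp atx_{n+1}$ and $t$ have no critical point away from the origin.

So, if $L$ is small and $|s|\le2L$, the gradient of $s^{-1}(\theta_s\Phi-\Phi)$ is bounded below on $\operatorname{supp}b$, and likewise for $\theta'$. One integration by parts gives the second bound in (5.3). ∎

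**Sufficiency in Theorem 2.** Choose $p_1$ with $p_0<p_1<p$. By Lemma 10 and dilation, $K_j$ is adapted with mass $M_j=\lambda_j^{\alpha/\beta}$ and $L_j/\ell_j\sim\lambda_j$. Here $\ell_j\sim R_j^{1-\gamma}$ if $\gamma\ne1$, and $\ell_j\sim R_j$ if $\gamma=1$. These scales are lacunary.

Proposition 7 gives $W_j\lesssim\lambda_j^{\alpha/\beta-d/p_1}$. Hence
$$W_j^{p_1/p}M_j^{1-p_1/p}\lesssim\lambda_j^{\alpha/\beta-d/p}\le1,$$
and Proposition 9(a) applies. ∎

**Sufficiency in Theorem 1(b).** The kernels $K_j^{\rm reg}$ are summed in the same way, with $p_1=2$.

For $K^+_{X,\lambda}$, Lemma 5 gives $M=\lambda^{\alpha/2}\delta^n$ and $W\lesssim\lambda^{(\alpha-d)/2}\delta^{-1}$. Thus
$$W^{2/p}M^{1-2/p}\lesssim\lambda^{\alpha/2-d/p}\,\delta^{\,n-Q/p}.$$
The right side is monotone in $\delta$. It is bounded at $\delta=1$ when $\alpha\le2d/p$, and at $\delta=\lambda^{-1/2}$ when $\alpha\le n+2n/p$.

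We check the hypotheses of Proposition 9(b) with $(i_1,i_2)=(X,\lambda)$. Use (3.2) in the coordinates $y=x/X$, $t'=t/\lambda$. For both flows we can take $|\Omega|\lesssim X^{2n}\lambda$.

*Horizontal flow.* For $|s|\le2X$, left or right translation by $e(s)$ sends $(y,t')$ to
$$\big(y+\tfrac sX\mathbf e_1,\ t'\mp2a\delta\tfrac sXy_{n+1}\big).$$
Since $\Lambda=\delta X^2$, the phase $t+\Lambda\Psi$ changes by $sX(\mp2ay_{n+1}+O(\delta))$. The error term is $O(\delta)$ with all its derivatives. For $\epsilon_0$ small, the mean value theorem and an integration by parts in $y_{n+1}$ give (5.3) with $(\ell,L)=(1/X,X)$. These scales depend only on $X$ and are lacunary.

*Central flow.* Take $\omega=1$, or $\omega=-1$ for $K^-_{X,\lambda}$. The flow fixes the factor $e^{it}$ and translates $t'$ by $s/\lambda$. Let $L$ be a small multiple of $\lambda$, and let $\ell\sim\lambda/\Lambda$.

The first bound in (5.3) follows from the mean value theorem. The second follows by integrating by parts in $t'$, since $\partial_{t'}^2\Psi\sim1$. When $X=X_*$ it is trivial, because $L\sim\ell$. For fixed $X$ we have $\ell\sim\lambda^2/X^4$ and $L/\ell\sim X^4/\lambda$, so the scales are lacunary in $\lambda$. ∎

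## 6. Necessary conditions on $L^p$

Suppose that $T$ is bounded on $L^p$, $p\ge2$. By Section 2,
$$\|\mathcal T_\lambda[b_0]\|_{p\to p}\lesssim\lambda^{-\alpha/\beta}\qquad(\lambda=\lambda_j).$$
Below, $\epsilon>0$ is a small constant.

**The bound $\alpha\le d\beta/p$.** Take $f=e^{-i\lambda\Phi}1_{\{\rho\le4\}}$. For $|g|\le\epsilon/\lambda$, the total phase in $\mathcal T_\lambda[b_0]f(g)$ is $O(\epsilon)$, so the output has modulus $\gtrsim1$. The norm is therefore $\gtrsim\lambda^{-d/p}$.

**The bound $\alpha\le n+2n/p$ for $\gamma=2$.** Let $f(y,s)=e^{i\lambda s}$ on the set $|y|\le\epsilon\lambda^{-1/4}$, $|s+1|\le\epsilon$, and $f=0$ elsewhere. For $|x|\le\epsilon\lambda^{-3/4}$ and $|t|\le\epsilon$, the total phase is
$$\lambda t+2a\lambda x^TJy+O(\lambda|x-y|^4)=\lambda t+O(\epsilon^2).$$
So the output has modulus $\gtrsim\lambda^{-n/2}$ on a set of measure comparable to $\lambda^{-3n/2}$. Since $\|f\|_p\sim\lambda^{-n/(2p)}$, the norm is $\gtrsim\lambda^{-n/2-n/p}$. This completes Theorem 1(b).

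**The strict inequality in Theorem 1(a).** Let $p=2$ and $\gamma\in\{1,2\}$. The partial sums of $\sum K_j$ define uniformly bounded operators. Hence the sums $\sum_{j\le j_1}\int K_j\varphi$ are bounded in $j_1$, both for $\varphi=\varphi_{0,1}=e^{-it-|a||x|^2}$ and for the character $\varphi=e^{-ix_1}$. For the character, test on $e^{ix_1}1_{\{\rho\le R\}}$ and let $R\to\infty$.

It therefore suffices to show, for one of these choices of $\varphi$, that
$$\int K_j\varphi=C\lambda_j^{\alpha/\beta-n}\big(1+O(\lambda_j^{-1})\big),\qquad C\ne0. \tag{6.1}$$

For $\gamma=1$ take the character. The integral is $\lambda^\alpha\int e^{i\lambda(\rho-x_1)}b_0$. The phase is stationary only on the positive $x_1$-axis. Near that axis, with $x=(x_1,x')$,
$$\rho-x_1=\frac{|x'|^2}{2x_1}+\frac{t^2}{4x_1^3}+O\big(|(x',t)|^4\big).$$
Stationary phase in the $2n$ variables $(x',t)$ gives (6.1). The constant is nonzero because $b_0\ge0$ and the transverse Hessian is positive definite.

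For $\gamma=2$ take $\varphi_{0,1}$. The mean value theorem in the variable $\rho^4$ gives
$$|K_j(x,t)-K_j(0,t)|\lesssim\lambda^{(\alpha-Q)/2-1}|x|^4\,1_{\{|t|\le4\lambda\}}.$$
This difference contributes $O(\lambda^{\alpha/2-n-1})$. On $t>0$, the function $K_j(0,t)e^{-it}$ is nonnegative, and its integral is a fixed positive multiple of $\lambda^{\alpha/2-n}$. On $t<0$ its phase is $-2t$, and its integral is negligible. This proves (6.1) and completes Theorem 1.

**The last assertion of Theorem 2.** In cases II–IV, choose $v_0$ on a zero set $\Sigma_c$ with $\rho(v_0)=1$. Up to unimodular factors on the input and output, the phase of $\mathcal T_\lambda[b_0]$ near $(0,v_0^{-1})$ is
$$\Theta(g,h)=\Phi(g(v_0+h))-\Phi(gv_0)-\Phi(v_0+h)+\Phi(v_0).$$
It vanishes when $g=0$ or $h=0$. Its mixed Hessian at $0$ has rank $2n$, because $\mathcal G$ embeds $\Sigma_c$.

Write $g=(g',g_d)$ and $h=(h',h_d)$. After linear changes of variables, that Hessian is $\operatorname{diag}(I_{2n},0)$. After a further change of $g'$, we have $\nabla_{h'}\Theta(g,0)=g'$.

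Let $\delta=\lambda^{-1/(\nu+2)}$ and $|g|,|h|\lesssim\delta$. The determinant is $O(\delta^\nu)$ and the off-diagonal blocks are $O(\delta)$. As $\nu\le2$, the Schur complement formula gives $\Theta_{g_dh_d}=O(\delta^\nu)$. Therefore
$$\Theta((0,g_d),h)=O\big(|g_d||h'|^2+|g_d||h_d|\delta^\nu\big),\qquad\nabla_{g'}\Theta=h'+O(\delta^2).$$
It follows that $\lambda\Theta=O(\epsilon)$ on the product of the boxes
$$B=\{|g'|\le\epsilon\delta^{(\nu+3)/2},\ |g_d|\le\epsilon\delta\},\qquad E=\{|h'|\le\delta^{(\nu+1)/2},\ |h_d|\le\delta\}.$$
The operator norm is thus $\gtrsim|B|^{1/p}|E|^{1-1/p}\sim\lambda^{-n}\delta^{1-n+2n/p}$. Hence
$$\frac\alpha\beta\le n+\frac{1-n+2n/p}{\nu+2}.$$
The right side is less than $d/p$ exactly when $p<2+\frac\nu{(\nu+1)n+1}$. Theorem 2 is proved. ∎

## 7. Proof of Theorem 3

Put $s_p=Q(1/p-1)$ and fix an integer $N\ge s_p+1$. An *atom* of radius $r$ is a function supported in a right translate of $\{\rho\le r\}$, bounded by $r^{-Q/p}$, and orthogonal to polynomials of ordinary degree less than $N$.

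We use two facts from [FS]. The space $H^p$ has an atomic decomposition into such atoms. Also, any $F$ with these support and moment conditions satisfies
$$\|F\|_{H^p}\lesssim r^{Q/p-Q/2}\|F\|_2 .$$
Convolution preserves the moment conditions, since group translations are affine.

**Sufficiency.** Let $f$ be an atom of radius $r$, which we may centre at $0$, and put $F=\mathcal T_\lambda[b_0]f$. Then $F$ is supported where $\rho\lesssim1+r$. Let $\ell\sim1/\lambda$ and $L\sim1$ be as in Lemma 10.

- If $r\le\ell$, Taylor expansion of the kernel gives $\|F\|_\infty\lesssim r^{-s_p}(\lambda r)^N$.
- If $\ell\le r\le L$, then $\|F\|_\infty\lesssim\|f\|_1\lesssim r^{-s_p}$. When $\gamma\ne1$ there is a further gain. Write $h=e(s)h'$, with $e(s)$ horizontal and $h'_1=0$. Apply (5.4) for $\theta'$ to the $s$-integral, and then integrate in $h'$. This gives $\|F\|_1\lesssim r^{-s_p}(\lambda r)^{-1/4}$, so $\|F\|_2\lesssim r^{-s_p}(\lambda r)^{-1/8}$.
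- If $r\ge L$, Section 3 gives $\|F\|_2\lesssim\lambda^{-n}\|f\|_2$.

Thus $\lambda^{-s_p}\|F\|_{H^p}\lesssim1$ for every $\gamma$. When $\gamma=1$ and $\alpha<-s_p$, this bound can be summed in $j$.

For $\gamma\ne1$, undoing the dilation gives
$$\|K_j*f\|_{H^p}\lesssim\lambda_j^{\alpha/\beta+s_p}\Big(\min\big\{rR_j^{\gamma-1},\ (rR_j^{\gamma-1})^{-1/8}\big\}+\lambda_j^{-n}\Big).$$
If $\alpha\le-\beta s_p$, the sum of the $p$-th powers is bounded uniformly in $r$.

The $C_c^\infty$ part of $K$ is handled by the same estimates with $\lambda\sim1$. By the atomic decomposition, the partial sums are uniformly bounded on $H^p$. They converge in $H^p$ on every atom, so $T$ extends boundedly.

**Necessity.** Choose $f_0(y,s)\in C_c^\infty$ satisfying the moment conditions and $\int e^{-i\gamma y_1}f_0\ne0$. For example, take $\partial_{y_1}^N$ of a nonnegative bump with small support. For $h=(y,s)\in\operatorname{supp}f_0$ and $g$ near $(\mathbf e_1,0)$,
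$$\lambda\Phi\big(g\,(\lambda^{-1}\cdot h)^{-1}\big)=\lambda\Phi(g)-y\cdot\xi(g)+O(1/\lambda),$$
where $\xi$ is continuous and $\xi(\mathbf e_1,0)=\gamma\mathbf e_1$.

So the operator $T$, rescaled by $R_j$, maps $\lambda_j^{Q/p}f_0(\lambda_j\cdot h)$ to a function of modulus $\gtrsim\lambda_j^{\alpha/\beta+s_p}$ on a fixed neighbourhood of $(\mathbf e_1,0)$. Undoing the dilation gives, for large $j$,
$$\int_{R_j/2\le\rho\le2R_j}|Tf_j|^p\gtrsim\lambda_j^{p(\alpha/\beta+s_p)},\qquad f_j(h)=R_j^{(\gamma-1)Q/p}f_0(R_j^{\gamma-1}\cdot h).$$
We have $\|f_j\|_{H^p}\sim1$. Also $\|Tf_j\|_p\lesssim\|Tf_j\|_{H^p}$, because $Tf_j$ is continuous. Boundedness therefore forces $\alpha\le-\beta s_p$.

If $\gamma=1$, then $f_j=f_0$ for every $j$. Summing over the annuli then forces $\alpha<-s_p$. ∎
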